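# Detecting $p$-adic Rational Points in Bounded Dimension Is in the Counting Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the existence of a $p$-adic rational root can be decided in the counting hierarchy $\mathbf{CH}$ for all polynomial systems whose complex zero set has dimension at most a fixed constant. The number of variables is arbitrary, the polynomials may be given by circuits, $p$ is written in binary, and no genericity is assumed. The same bound follows for the existential theory of $\mathbb Q_p$ in any fixed number of variables. For sparse systems in a fixed number of variables, the bound recorded by Avendaño, Ibrahim, Rojas, and Rusek was $\mathbf{EXPTIME}$. In one variable we also remove the exceptional inputs from their $\mathbf{NP}$ upper bound, at the price of two divisibility tests on integers given by circuits. Finally, we connect the elimination of these tests to Wieferich primes.

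## 1. Introduction

Feasibility of polynomial systems was recently placed in the counting hierarchy over $\mathbb C$ [AGS26] and over $\mathbb R$ [Mei26, Ope26]. The real proofs minimize a function and then examine its finitely many critical points. Over $\mathbb Q_p$ there is no evident substitute for this step. We obtain the $p$-adic result for isolated roots, curves, surfaces, and zero sets of any other fixed dimension.

We write $\operatorname{ord}$ and $|\cdot|$ for the $p$-adic valuation and absolute value on $\mathbb C_p$, and we put $P^{[i]}:=P^{(i)}/i!$. The relevant complexity classes satisfy
$$\mathbf P\subseteq\mathbf{NP}\subseteq\mathbf{CH}\subseteq\mathbf{PSPACE}\subseteq\mathbf{EXPTIME}.$$
The Appendix recalls the definition of $\mathbf{CH}$ and two results that we quote.

### 1.1 Earlier Bounds and Main Results

Avendaño, Ibrahim, Rojas, and Rusek [AIRR10] proved that detecting roots in $\mathbb Q_p$ of a sparse univariate polynomial is $\mathbf{NP}$-hard under randomized reductions. They also placed the problem in $\mathbf{NP}$ when $p$ does not divide a discriminant. For the remaining inputs, and for two or more variables, the upper bound they quote is $\mathbf{EXPTIME}$ (cf. [MW99]). For fixed $p$, trinomials were later shown to be in $\mathbf{NP}$ [AIRR12] and then in $\mathbf P$ [RZ21]. We know of no earlier bound inside $\mathbf{CH}$ that covers all sparse polynomials, even in one variable.

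**Definition 1.1.** A *circuit* is a straight-line program using $+,-,\times$, starting from variables and binary integers. An *input* is a prime $p$ together with a system $F=(f_1,\ldots,f_s)$ of circuits in $x_1,\ldots,x_n$. Its total bit length is denoted by $L$, and we assume $n\le L$. A *sparse* polynomial is given by its nonzero terms, with coefficients and exponents in binary. Repeated squaring converts it into a circuit. ⋄

**Definition 1.2.** Let $\mathtt{FEAS}_{\mathbb Q_{\rm primes}}$ be the problem of deciding whether $F$ has a root in $\mathbb Q_p^n$. Let $\mathtt{ORDSLP}$ be the problem of deciding whether $p^k$ divides an integer given by a circuit, with $p$ and $k$ in binary. ⋄

**Theorem 1.3.** *Fix an integer $r\ge0$.*

1. *There is a predicate in $\mathbf{CH}$ that is false whenever $F$ has no root in $\mathbb Q_p^n$, and true whenever $F$ has such a root at which its zero set in $\mathbb C_p^n$ has local dimension at most $r$. In particular, $\mathtt{FEAS}_{\mathbb Q_{\rm primes}}$ is decidable in $\mathbf{CH}$ for systems whose complex zero set has dimension at most $r$.*

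2. *Existential sentences over $\mathbb Q_p$ in $r$ variables are decidable in $\mathbf{CH}$. The atoms may be $f=0$, $\operatorname{ord}f\le\operatorname{ord}g$, and "$f$ is an $e$-th power", where $f,g$ are circuits and $p,e$ are in binary.*

3. *For all sparse univariate polynomials, $\mathtt{FEAS}_{\mathbb Q_{\rm primes}}$ is decidable in nondeterministic polynomial time with two queries to $\mathtt{ORDSLP}$.*

4. *Let $p$ be odd and $d=p(p-1)+2$. The trinomial $x^d-2dx+4(d-1)$ has a root in $\mathbb Q_p$ if and only if $(1-2^{p-1})/p$ is a square in $\mathbb Q_p$.*

Assertions (1) and (2) are the main results. They cover, for instance, the local solubility of a curve or surface in any ambient space, however singular it is. Assertion (3) shows that the univariate problem is $\mathbf{NP}$-complete, under randomized reductions, if $\mathtt{ORDSLP}\in\mathbf{NP}\cap\mathbf{coNP}$.

**Remark 1.4.** We do not prove membership in $\mathbf{NP}$, and Assertion (4) indicates the difficulty. Even for trinomials, it would give certificates of length polynomial in $\log p$ for the squareness of $(1-2^{p-1})/p$. The best upper bound we know for $\operatorname{ord}(2^{p-1}-1)$ is $p^{1-o(1)}$ [Ste13]. We also leave open the case of unbounded dimension, since our level of $\mathbf{CH}$ grows with $r$. ⋄

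**Example 1.5.** For odd $p$ and $k\ge2$, the tetranomial $(x-p)^2-x^{2k}$ has two roots $p\pm p^k+\cdots$ in $\mathbb Z_p$. They agree in $k$ digits, although the input has size $O(\log k+\log p)$. So we cannot afford to write down approximations that separate roots (see also [RZ21]). ⋄

### 1.2 Hashed Derivatives and Analytic Paths

We handle long objects through access to their individual bits.

**Definition 1.6.** A quantity is *short* if it is at most $L^{O(1)}$, and *moderate* if it is at most $2^{L^{O(1)}}$. Implied constants may depend on $r$. A *tag* is a string of short length. A family of integers indexed by tags is *accessible* if its members have moderate bit length, and their signs and bits are computable in $\mathbf{CH}$ from the input, the tag, and the bit position. Rational numbers are treated as pairs of integers. A polynomial in a short number of variables, or a family of such polynomials, is accessible if the degrees are moderate and the coefficients form an accessible family. ⋄

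Assertion (1) rests on two results. The first finds $p$-adic roots without lifting them one digit at a time.

**Theorem 1.7.** *Let $P\in\mathbb Z[T]$ be nonzero and accessible, and let $N$ be moderate. There is an accessible family of rational numbers that contains, for each root $\alpha\in\mathbb Q_p$ of $P$, a number $a$ with $\operatorname{ord}(a-\alpha)\ge N$.*

The second replaces the critical point method.

**Theorem 1.8.** *Fix $r$. There is an accessible family of polynomials $\Delta\in\mathbb Z[T]$ with the following property. If $F$ has a root in $\mathbb Q_p^n$ of local dimension at most $r$, then for some nonzero member $\Delta$, the system $F$ has a root in $\mathbb Q_p^n$ all of whose coordinates are roots of $\Delta$.*

For Theorem 1.7 we prove that a few leading digits of the derivatives of $P$ distinguish its roots, and we hash this information into a tag. The real algorithms of [Mei26] likewise use derivative signs and hashing to isolate a root.

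For Theorem 1.8 we project, as in the cylindrical decompositions of Collins [Col75], Cohen [Coh69], and Denef [Den86]. We then move a solution along analytic paths until it has a short description. The main difficulty is wild ramification. Hensel's Lemma alone determines a coordinate only up to exponentially many digits, and so leaves doubly exponentially many candidates. A convergence theorem of Dwork, Robba, Schmidt, and van der Poorten lets us reduce the loss to polynomially many digits.

Section 2 proves these two theorems, and Section 3 proves Theorem 1.3.

## 2. Background and Ancillary Results

### 2.1 Computing with Long Objects

The techniques of this subsection are known; see [ABKM09, AW24, AGS26] and [Mei26, Sec. 2].

**Lemma 2.1.** *Polynomials given by circuits are accessible. Accessibility is preserved by sums and products of moderately many terms, coefficient extraction, truncation, the operators $P\mapsto P^{[i]}$, substitution, and integer division with remainder. Degrees, valuations, and positions of first nonzero coefficients of accessible objects are computable in $\mathbf{CH}$.*

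**Proof.** Iterated addition, iterated multiplication, and division have uniform constant-depth threshold circuits [HAB02]. On inputs of moderate length, each layer of such a circuit costs one level of $\mathbf{CH}$. The bits of an integer given by a circuit are computable in $\mathbf{CH}$ [ABKM09]. Kronecker substitution transfers these facts to polynomials. The remaining operations are sums, products, and searches over tags. ∎

We nest these operations to a depth that depends only on $r$. So every moderate bound below can be taken to be $2^{L^c}$ for a constant $c$, uniformly in all tags.

**Lemma 2.2.** *Let $R=\mathbb Z[u_1,\ldots,u_j]$. For $1\le l\le k$, let $G_l=x_l^{d_l}-g_l$, where $g_l\in R[x_1,\ldots,x_k]$ has total degree less than $d_l$ in $x$. If the $G_l$ and $h\in R[x]$ are accessible, then so is the characteristic polynomial of multiplication by $h$ on $R[x]/(G_1,\ldots,G_k)$.*

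**Proof.** The quotient is free of moderate rank $\prod d_l$. Let $J$ be the Jacobian determinant of the $G_l$. By the residue formula [CDS96], $\operatorname{Tr}(h^i)$ is the coefficient of $x_1^{-1}\cdots x_k^{-1}$ in
$$h^iJ\prod_{l}\sum_{\nu\ge0}g_l^{\nu}x_l^{-d_l(\nu+1)}.$$
Only $\nu\le i\deg h$ contributes, by comparison of degrees. So the traces are accessible. Now truncate the identity $\det(1-Th)=\exp\bigl(-\sum_{i\ge1}\operatorname{Tr}(h^i)T^i/i\bigr)$ at the rank and clear denominators. ∎

After any specialization of $u$, the roots of this characteristic polynomial are the values of $h$ at the common zeros of the $G_l$.

**Corollary 2.3.** *Let $Q_l\in R[x_l]$ be accessible and nonconstant in $x_l$, with leading coefficients $a_l$. Put $a=\prod a_l$. Let $\alpha$ range over the tuples of roots of the $Q_l$, with multiplicity.*

*(a) If $h\in R[x]$ is accessible of degree at most $\delta$, then $\operatorname{Nm}(h):=\prod_\alpha\bigl(T-a^\delta h(\alpha)\bigr)$ is accessible.*

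*(b) If $R=\mathbb Z$, then $|\operatorname{ord}h(\alpha)|$ is moderate whenever $h(\alpha)\neq0$.*

*(c) If $R=\mathbb Z$, then for any accessible family of polynomials $h\in\mathbb Z[x,S]$ there is a nonzero accessible $\Pi\in\mathbb Z[S]$ that vanishes at the roots of every nonzero $h(\alpha,S)$.*

**Proof.** For (a), apply Lemma 2.2 to the monic polynomials with roots $a_l\alpha_l$. For (b), the valuation of a nonzero root of an integer polynomial is bounded in absolute value by the bit length of the coefficients. For (c), take the lowest nonzero $T$-coefficient of $\prod_h\operatorname{Nm}(h)$. ∎

### 2.2 Isolating a Root by Its Derivatives

The following is a quantitative $p$-adic form of Thom's Lemma.

**Lemma 2.4.** *Let $\alpha\ne\beta$ be roots of $P\in\mathbb C_p[T]$, where $\deg P=d\geq1$ and $p^m>pd^2$. Then for some $i$,*
$$|P^{[i]}(\beta)-P^{[i]}(\alpha)|>p^{-m}|P^{[i]}(\alpha)|.$$

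**Proof.** Scale $Q(U):=P(\alpha+(\beta-\alpha)U)$ to have Gauss norm $1$. Since $Q(0)=0$, it has a unit coefficient in some degree $k\ge1$. Hence $\|Q'\|\ge|k|$.

Put $b=p^{1+\operatorname{ord}k}$. Then $Q(U+b)-Q(U)$ differs from $bQ'$ by a polynomial of norm at most $|b|^2<|bk|$. So its norm is at least $|bk|\ge1/(pd^2)$. It is a sum of integer translates of $Q(U+1)-Q(U)$, so the latter has norm greater than $p^{-m}$.

Up to the same scalar, the coefficients of $U^i$ in $Q(U+1)-Q(U)$ and in $Q(U)$ are $P^{[i]}(\beta)-P^{[i]}(\alpha)$ and $P^{[i]}(\alpha)$. The lemma follows. ∎

**Proof of Theorem 1.7.** After rescaling $T$ and increasing $N$, we may assume that $P$ is monic of degree $d\ge1$. Let $m$ be least with $p^m>pd^2$, and let $t$ be least with $2^t>d$. Put $\mathcal U=\{u\in\mathbb C_p:|u-1|\le p^{-m}\}$.

By Corollary 2.3(b), there is a moderate $H$ that exceeds $m+\operatorname{ord}P^{[i]}(\beta)$ whenever $\beta$ is a root and $P^{[i]}(\beta)\ne0$. The polynomials $g_i:=P^{[i]}+p^H$, for $0\le i\le d$, vanish at no root of $P$. By Lemma 2.4, for each root $\beta\ne\alpha$ the set
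$$S_\beta:=\{i: g_i(\beta)/g_i(\alpha)\notin\mathcal U\}$$
is nonempty.

Regard the indices $i$ as elements of $\mathbb F_2^t$. By Lemma A.1 and a union bound, there are affine subspaces $I_1,\ldots,I_{8t^2}$ such that each $S_\beta$ meets some $I_j$ in exactly one point. Put $h_j=\prod_{i\in I_j,\,i\le d}g_i$. Then each $\beta\neq\alpha$ satisfies $h_j(\beta)/h_j(\alpha)\notin\mathcal U$ for some $j$.

Since $\alpha\in\mathbb Q_p$, we can choose $\xi_j=c_jp^{k_j}$ with $h_j(\alpha)/\xi_j\in\mathcal U$, where $0<c_j<p^m$ and $k_j$ is moderate. The list of all $I_j,c_j,k_j$ is a tag. Define
$$u_j=\frac{h_j/\xi_j-1}{p^m},\qquad q=\prod_j\bigl(1+p\,u_j^{\,d(N+t+1)}\bigr).$$

At any root of $P$, the valuation of $u_j$ is either nonnegative or at most $-1/d$. It is nonnegative at $\alpha$ for all $j$, and negative at each other root for some $j$. Therefore $\operatorname{ord}q(\alpha)=0$, and $\operatorname{ord}q(\beta)\le-N-t$ for $\beta\ne\alpha$.

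Summing over all roots with multiplicity, set
$$a=\Bigl(\sum_\beta\frac{\beta}{q(\beta)}\Bigr)\Big/\Bigl(\sum_\beta\frac1{q(\beta)}\Bigr).$$
The multiplicity of $\alpha$ has valuation less than $t$, and hence so does the denominator. All roots are integral, so $\operatorname{ord}(a-\alpha)\ge N$.

Finally, $a$ is the ratio of the coefficients of $X$ and $Y$ in $\prod_\beta(q(\beta)+X\beta+Y)$. It is therefore accessible by Corollary 2.3(a). Tags that give a zero denominator are assigned the value $0$. ∎

### 2.3 Lifting Analytic Paths

**Definition 2.5.** A *disc path of reach $\lambda$* is a tuple of power series over $\mathbb Q_p$ that converge for $|\tau|<p^\lambda$. Its base point is $\tau=0$.

A *punctured path of reach $\lambda>0$* is a tuple of Laurent series over $\mathbb Q_p$, with finitely many negative terms, that converge for $0<|\tau|<p^\lambda$. Its base point is $\tau=1$.

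In both cases $\tau$ ranges over $\mathbb C_p$, and the path *starts* at its value at the base point. A family of polynomials is *steady* along a path if each member becomes either the zero series or a series without zeros. ⋄

We use two standard facts [Rob00, Ch. 6]. First, a series without zeros is invertible. Its absolute value is constant on a disc, and has the form $C|\tau|^w$ with $w\in\mathbb Z$ on a punctured disc. Second, a power series bounded by $C$ on $|\tau|<p^\lambda$ differs from its constant term by at most $C|\tau|p^{-\lambda}$ (the Schwarz Lemma).

For a monic polynomial $P$, put $\operatorname{Diff}(P)=\prod_{\alpha,\beta}(T-(\alpha-\beta))$, where $\alpha,\beta$ range over the roots with multiplicity.

**Lemma 2.6.** *Let $P$ be monic of degree at most $d$, with coefficients forming a path of reach $\lambda$, and let $p^m\ge pd$. Suppose that the lowest nonzero coefficient of $\operatorname{Diff}(P)$ has no zeros.*

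*(a) For a disc path, the roots of $P$ are power series converging for $|\tau|<p^{\lambda-m}$.*

*(b) For a punctured path with $\lambda>dm$, each root $\alpha$ is a Laurent series in $\tau^{1/e_\alpha}$, with $e_\alpha\le d$, converging for $0<|\tau|<p^{\lambda-dm}$.*

*In both cases, the difference of two distinct roots has no zeros. A root whose value at the base point lies in $\mathbb Q_p$ has all its coefficients in $\mathbb Q_p$.*

In (b) we regard all roots as functions of $\tau^{1/d!}$, with base point $\tau^{1/d!}=1$.

**Proof.** The ring of series in question is integrally closed. So the squarefree part $P_0$ of $P$ has coefficients in it. The given coefficient of $\operatorname{Diff}(P)$ is, up to sign, the product of all nonzero differences of roots. The discriminant of $P_0$ divides it, and so has no zeros.

Thus a root $\alpha$ is a formal power series in case (a), and a Puiseux series in case (b). Substitute $\tau=\sigma^e$, with $e=1$ or $e=e_\alpha$ respectively, and multiply $\alpha$ by a power of $\sigma$. We get a power series root $\tilde\alpha$ of a monic polynomial $P_1$. The coefficients of $P_1$ converge for $|\sigma|<p^{\lambda/e}$, and its discriminant vanishes at most at $\sigma=0$.

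Fix $\rho<p^{\lambda/e}$, and truncate the coefficients of $P_1$ modulo $\sigma^k$. For large $k$, the discriminant still has no nonzero root with $|\sigma|\le\rho$. By Hensel's Lemma in $\mathbb C_p[[\sigma]]$, the truncated polynomials have roots $\alpha_k$ that tend $\sigma$-adically to $\tilde\alpha$.

By Theorem A.2, each $\alpha_k$ converges for $|\sigma|<\rho p^{-m}$. The $\alpha_k$ are uniformly bounded there, being roots of monic polynomials with uniformly bounded coefficients. The resulting Cauchy estimates pass to the coefficients of $\tilde\alpha$. Letting $\rho$ increase to $p^{\lambda/e}$ proves convergence for $|\tau|<p^{\lambda-em}$.

The nonzero differences of roots have a product without zeros, so none of them has a zero. Finally, suppose that $\alpha$ takes a value in $\mathbb Q_p$ at the base point. Any Galois conjugate of the series $\alpha$ is a root taking the same value there, and so equals $\alpha$. ∎

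**Lemma 2.7.** *Let $\mathcal F\subset\mathbb Z[y,x]$ be an accessible family, where $x$ is one variable. Let $d\ge1$ bound the sum of the $x$-degrees of its members, and let $m$ be least with $p^m\ge pd$. There is an accessible family $\mathcal F'\subset\mathbb Z[y]$ with the following property. Let $\mathcal F'$ be steady along a path $y(\tau)$ of reach $\lambda$, and let $x_0\in\mathbb Q_p$.*

*(a) For a disc path, there is $x(\tau)$ starting at $x_0$ such that $\mathcal F$ is steady along the disc path $(y(\tau),x(\tau))$ of reach $\lambda-2m$.*

*(b) For a punctured path with $\lambda\ge8d^3m$, there are $e\le d^2$ and $x(\tau)$ starting at $x_0$ such that $\mathcal F$ is steady along the punctured path $(y(\tau^e),x(\tau))$ of reach $\lambda/(8d^2)$.*

**Proof.** Let $\mathcal F'$ contain all $x$-coefficients of members of $\mathcal F$. Also include all coefficients of $\operatorname{Nm}(x-x')$, formed for each ordered pair $f(y,x),g(y,x')$ of nonconstant truncations of members of $\mathcal F$. This family is accessible by Corollary 2.3(a).

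Along $y(\tau)$, each member of $\mathcal F$ is either zero or has a leading coefficient without zeros. Let $P$ be the product of the nonzero members, each made monic. Up to rescalings by series without zeros, $\operatorname{Diff}(P)$ is a product of the norms just listed. So Lemma 2.6 applies to $P$.

It suffices to find $x(\tau)$ whose difference with each root of $P$ is zero or has no zeros. If $P=1$, take $x$ constant. If a root of $P$ starts at $x_0$, take that root.

Otherwise, let $\rho>0$ be the least distance from $x_0$ to a root at the base point. Let $A$ be the set of distinct roots attaining this distance, and let $c$ be their average. The set $A$ is Galois stable, so $c$ has coefficients in $\mathbb Q_p$. Note that $|1/\#A|\le d$.

*(a)* Put $x=x_0+c-c(0)$. For $\alpha\in A$ and any root $\gamma$, the quantity $|\alpha-\gamma|$ is constant and at most $|x_0-\gamma(0)|$. Hence $|c-\gamma|\le d\,|x_0-\gamma(0)|$. By the Schwarz Lemma, on $|\tau|<p^{\lambda-2m}$ the series $x-\gamma$ differs from $x_0-\gamma(0)$ by less than $|x_0-\gamma(0)|$. So it has no zeros.

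*(b)* Put $\lambda'=\lambda-dm\ge\lambda/2$ and $\varepsilon=p^{-\lambda'/(4d^3)}$, so that $d\varepsilon<1$. Fix $\alpha\in A$. For each root $\gamma\ne\alpha$, write
$$|\gamma-\alpha|=\rho_\gamma|\tau|^{w_\gamma},\qquad w_\gamma\in\tfrac1{e_\alpha e_\gamma}\mathbb Z.$$
With $\rho_\alpha:=0$, we have $|x_0-\gamma(1)|=\max(\rho,\rho_\gamma)$ and $A=\{\gamma:\rho_\gamma\le\rho\}$. Any substitution $\tau^{1/d!}\mapsto\zeta\tau^{1/d!}$, with $\zeta^{d!}=1$, that fixes $\alpha$ therefore preserves $A$. Hence $c$ is a series in $\tau^{1/e_\alpha}$.

Choose a root $\beta\ne\alpha$ minimizing $|\log(\rho_\beta/\rho)|$, and put $w=w_\beta$. If there is no such root, put $w=0$. Define
$$x=c+(x_0-c(1))\,\tau^w,\qquad\psi_\gamma=(\gamma-\alpha)/\tau^w.$$
Then $x$ is a series over $\mathbb Q_p$ in $\tau^{1/e}$, for some $e\le d^2$, and it starts at $x_0$. We claim that each root $\gamma$ satisfies one of the following throughout $0<|\tau|<p^{\lambda'/4}$:

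- (i) $|\psi_\gamma-\psi_\gamma(1)|\le\varepsilon\,|x_0-\gamma(1)|$;
- (ii) $|\psi_\gamma|\ge\rho/\varepsilon$.

Clearly (i) holds for $\gamma=\alpha$. If $w_\gamma=w$, then $\psi_\gamma$ is a power series in $\tau^{1/(e_\alpha e_\gamma)}$ of constant absolute value $\rho_\gamma$. The Schwarz Lemma gives (i).

Suppose that $w_\gamma\ne w$. Put $\theta=\log_p|\tau|$ and $\ell(\theta)=\log_p|(\gamma-\alpha)/(\beta-\alpha)|$. This is an affine function whose slope has absolute value at least $d^{-3}$. It has no zero for $\theta<\lambda'$. Otherwise $\log_p|\gamma-\beta|$, which is affine, would be the maximum of two crossing affine functions. It follows that
$$|\ell(0)|\ge\lambda'/d^3,\qquad|\ell(\theta)|\ge\tfrac34|\ell(0)|\quad\text{for }\theta<\lambda'/4.$$
Put $\kappa=\log_p(\rho_\beta/\rho)$. The choice of $\beta$ gives $|\kappa|\le|\ell(0)+\kappa|$. So either $\kappa$ has the sign of $\ell$, or $|\kappa|\le|\ell(0)|/2$. In both cases
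$$\log_p(|\psi_\gamma|/\rho)=\ell(\theta)+\kappa$$
has constant sign and absolute value at least $\lambda'/(4d^3)$. A negative sign gives (i), and a positive sign gives (ii). This proves the claim.

Now $(x-\gamma)/\tau^w=\Psi-\psi_\gamma$, where $\Psi$ is $x_0-c(1)$ plus the average of the $\psi_{\gamma'}$ for $\gamma'\in A$. All members of $A$ satisfy (i). Hence $|\Psi-\Psi(1)|\le d\varepsilon\rho<\rho=|\Psi(1)|$.

In case (ii), $|\psi_\gamma|>|\Psi|$. In case (i), $\Psi-\psi_\gamma$ differs from its base value $x_0-\gamma(1)$ by less than $|x_0-\gamma(1)|$. Either way, $x-\gamma$ has no zeros. Taking $\tau^{1/e}$ as the new parameter gives reach $\lambda'/(4e)\ge\lambda/(8d^2)$. ∎

### 2.4 A Grid That Contains a Solution

**Proof of Theorem 1.8.** We may assume $r\le n$. Let $x^0\in\mathbb Q_p^n$ be a root of local dimension at most $r$. The choices made in Step 1 form the tag of $\Delta$.

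**Step 1: All but $r$ coordinates become algebraic.** Choose successively $g_1,\ldots,g_{n-r}$, each of the form $\sum_it^if_i$ with $t\in\mathbb N$, so that each cuts the local dimension at $x^0$ by one. This is possible with moderate $t$. Indeed, there are moderately many components through $x^0$ at each stage, by Bézout's inequality. None lies in the zero set of $F$, so each excludes at most $s$ values of $t$.

In the same way, choose linear forms $y_1,\ldots,y_r$, each of the form $\sum_it^ix_i$, so that $x^0$ is isolated in $\{g=0,\ y=y(x^0)\}$. These forms are linearly independent. Complete them to coordinates $(y,z)$, rewrite $F$ and $g$ in these coordinates, and clear denominators. Write $x^0=(y^0,z^0)$.

We now use Canny's deformation [Can90]. Take a moderate $\delta>\max\deg g_l$. Let $\chi_l(Z,y,T)$ be the characteristic polynomial of $z_l$ modulo the equations
$$z_i^\delta=Zg_i(y,z)\qquad(1\le i\le n-r).$$
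It is accessible by Lemma 2.2.

Consider the set $\{g_i(y^0,z)=\epsilon z_i^\delta\text{ for all }i\}$ in $(z,\epsilon)$-space. A component through $(z^0,0)$ has positive dimension. It is not contained in $\epsilon=0$, because $z^0$ is isolated there. On it, $\chi_l(1/\epsilon,y^0,z_l)=0$ whenever $\epsilon\neq0$. So the leading $Z$-coefficient of $\chi_l(Z,y^0,T)$ vanishes at $T=z_l^0$.

Take the corresponding $Z$-coefficient of $\chi_l$, and truncate it to its $T$-degree at $y^0$. We obtain an accessible $Q_l(y,T)$, with leading coefficient $a_l(y)$, such that $Q_l(y^0,z^0_l)=0$ and $a_l(y^0)\ne0$. So the set
$$X=\{(y,z)\in\mathbb Q_p^n:\ F=0,\ \ Q_l(y,z_l)=0\text{ and }a_l(y)\ne0\text{ for all }l\}$$
is nonempty. Let $W_j$ be its projection to $(y_1,\ldots,y_j)$.

**Step 2: Moving inside the projections.** Let $\mathcal F_r\subset\mathbb Z[y]$ consist of the following polynomials:

- the $a_l$;
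- the coefficients of $\operatorname{Nm}(x-x')$ for each pair $Q_l(y,x),Q_l(y,x')$;
- the coefficients of $\operatorname{Nm}(f_i)$, taken over the tuples of roots of $Q_1,\ldots,Q_{n-r}$.

Let $y(\tau)$ be a path of sufficient reach that starts in $W_r$ and along which $\mathcal F_r$ is steady. Choose a point of $X$ above its start. By Lemma 2.6, the coordinates $z_l$ of this point extend to roots $z_l(\tau)$ of $Q_l$ with coefficients in $\mathbb Q_p$. In the punctured case they are series in $\tau^{1/e}$, for one moderate $e$.

We claim that $f_i(y(\tau),z(\tau))=0$. Along the path, write $\operatorname{Nm}(f_i)=T^\mu G(T)$, where $G(0)$ has no zeros. Let $h$ be the root of this polynomial that corresponds to $z(\tau)$. It equals $f_i(y(\tau),z(\tau))$ times a series without zeros. Since $h$ vanishes at the base point, $G(h)$ is not the zero series. Hence $h=0$, as claimed.

Define $\mathcal F_{j-1}=\mathcal F_j'$ using Lemma 2.7. A path in $j$ coordinates can then be lifted by at most $r$ applications of that lemma, followed by the lifting just described. Adding up the losses, we obtain an integer $m_0\ge1$ with $p^{m_0}$ moderate, and a moderate integer $E$, with the following properties. Let $y(\tau)$ start in $W_j$, with $\mathcal F_j$ steady along it.

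- **(A)** If it is a disc path of reach $m_0$, then $y(1)\in W_j$.
- **(B)** If it is a punctured path of reach $E$, then $y(p^{-e})\in W_j$ for some $1\le e\le E$.

For (B), we take $E$ large enough that the fully lifted path has reach greater than $1$, and evaluate it at $1/p$.

**Step 3: Choosing one coordinate.** Suppose we have nonzero accessible $\Delta_1,\ldots,\Delta_{j-1}$ and a point $\eta\in W_{j-1}$ with $\Delta_l(\eta_l)=0$ for all $l<j$. The set $W=\{t:(\eta,t)\in W_j\}$ is nonempty. We construct a nonzero accessible $\Delta_j$ with a root in $W$.

By Corollary 2.3(c), there is a nonzero accessible $\Pi$ that vanishes at $0$ and at the roots of all nonzero $f(\eta,T)$ with $f\in\mathcal F_j$. It depends on the $\Delta_l$ but not on $\eta$. Thus $\mathcal F_j$ is steady along $(\eta,t(\tau))$ whenever $t(\tau)$ avoids the roots of $\Pi$. Put $D=\deg\Pi$. Choose a moderate $B$ such that these roots have absolute value at most $p^B$ and mutual distances at least $p^{-B}$.

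Take $t\in W$ with $\Pi(t)\ne0$; if there is none, $W$ already contains a root of $\Pi$. Let $\rho$ be the distance from $t$ to the nearest root.

Suppose that $\rho<p^{-B-E}$. The nearest root $\zeta$ is then unique, and so lies in $\mathbb Q_p$. Applying (B) to $\zeta+(t-\zeta)\tau$ gives a point of $W$ at distance $p^e\rho<p^{-B}$ from $\zeta$. If instead $|t|>p^{B+E}$, apply (B) to $t/\tau$. Repeating these moves, we may assume
$$\rho\ge p^{-B-E},\qquad |t|\le p^{B+E}.$$
By (A), $W$ contains every $t'\in\mathbb Q_p$ with $|t'-t|\le p^{-m_0}\rho$.

Write $\Pi(t+u)=\sum\pi_iu^i$. The maximum of $|\pi_i|\rho^i$ is attained at $i=0$ and at some $i=k\ge1$. Put $g=\Pi^{[k-1]}$. Then $|g(t)|\le|\pi_k|\rho$ and $g'(t)=k\pi_k$. For $i\ge2$, the coefficient of $u^i$ in $g(t+u)$ has absolute value at most $|\pi_k|\rho^{1-i}$.

Choose a power $b$ of $p$ with $p^{-m_0-1}|k|\rho<|b|\le p^{-m_0}|k|\rho$. Then
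$$\frac{g(t+bu)-g(t)}{k\pi_kb}\in u+p\,\mathbb Z_p[u].$$
This polynomial permutes $\mathbb Z_p$, so $g(W)$ contains the coset $g(t)+k\pi_kb\,\mathbb Z_p$.

Since $|g(t)|<p^{m_0+1}D^2\,|k\pi_kb|$, the coset contains a number $cp^\nu$ with $0\le c\le p^{m_0+1}D^2$. We can take $|\nu|$ moderate, because $|\pi_k|\rho^k=|\Pi(t)|$, and both $\operatorname{ord}\Pi(t)$ and $\log\rho$ are moderate in absolute value.

Let $\Delta_j$ be the product of the polynomials $\Pi^{[k-1]}-cp^\nu$, with denominators cleared, over $1\le k\le D$ and all $c,\nu$ in these ranges. It is nonzero and accessible, it is divisible by $\Pi$, and it has a root in $W$.

**Step 4: The remaining coordinates.** After $r$ rounds, we have a point $(y,z)\in X$ with $\Delta_j(y_j)=0$ for all $j$. Each $z_l$ is a root of the nonzero polynomial $Q_l(y,T)$. By Corollary 2.3(c), the $z_l$ are roots of a nonzero accessible polynomial. The original coordinates are linear forms in $(y,z)$, so one more application of Corollary 2.3(c) gives $\Delta$. ∎

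## 3. The Proof of Theorem 1.3

**(Assertion (1): bounded dimension).** Guess a tag for the polynomial $\Delta$ of Theorem 1.8, and reject if $\Delta$ is constant. Let $D$ be a moderate bound for the degrees of $\Delta$ and the $f_i$. By Corollary 2.3(b), there is a moderate $B\ge1$ bounding $|\operatorname{ord}(\cdot)|$ of each of the following:

- the leading coefficient of $\Delta$;
- the nonzero roots of $\Delta$, and their nonzero differences;
- the nonzero values of the $f_i$ at tuples of roots of $\Delta$.

Put $N=(D+2)B$. Apply Theorem 1.7 to $\Delta$ with precision $B+D(N+B)$, and guess $n$ members $a_1,\ldots,a_n$ of the resulting family. Accept if and only if
$$\operatorname{ord}\Delta(a_l)\ge B+DN\ \text{ for all }l,\qquad\operatorname{ord}f_i(a)>B\ \text{ for all }i.$$
By Lemma 2.1, this procedure is in $\mathbf{NP}^{\mathbf{CH}}=\mathbf{CH}$.

Suppose it accepts. The first condition gives a root $\alpha_l$ of $\Delta$ with $\operatorname{ord}(a_l-\alpha_l)\ge N>B$. This root is unique, hence Galois invariant, hence in $\mathbb Q_p$. Moreover,
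$$\operatorname{ord}(f_i(a)-f_i(\alpha))\ge N-DB>B.$$
So $\operatorname{ord}f_i(\alpha)>B$, which forces $f_i(\alpha)=0$.

Conversely, approximations to the root supplied by Theorem 1.8 pass both tests. ∎

**(Assertion (2): a fixed number of variables).** The relation $\operatorname{ord}f\le\operatorname{ord}g$ holds exactly when $f^k+pg^k$ is a $k$-th power, where $k=2$ for odd $p$ and $k=3$ for $p=2$. So we may dispense with valuation atoms.

Guess truth values for the remaining atoms that satisfy the Boolean formula. Express each literal by equations, using new variables:

- $f\ne0$ becomes $fu=1$;
- "$f$ is an $e$-th power" becomes $u^e=f$;
- its negation becomes $fu'=1$ and $cu^e=f$, for a guessed $c$ that is not an $e$-th power.

By Hensel's Lemma we can take $c=c_0p^k$, with $0\le k<e$, $p\nmid c_0$, and $0<c_0<p^{2\operatorname{ord}e+1}$. Such a $c$ is an $e$-th power only if $k=0$ and $c_0$ is one. This binomial condition is decidable in $\mathbf P$ [AIRR10, Thm. 1.4(1)].

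For each value of the original variables, the new variables have finitely many possible values. So the resulting system has dimension at most $r$, and Assertion (1) applies. ∎

**(Assertion (3): certificates for all sparse polynomials).** The argument combines derivatives with Newton iteration, as Sagraloff's real algorithm does [Sag14]. Its first step is in the spirit of Lenstra's root bound [Len99].

Let $f=\sum_{i=1}^tc_ix^{a_i}$ have degree $d\ge1$, and assume $f(0)\ne0$. As in the proof of Assertion (1), there is a moderate $N$ such that $f$ has a root in $\mathbb Q_p$ whenever $\operatorname{ord}f(a)\ge N$ for some $a\in\mathbb Q$.

A certificate consists of a circuit of short size computing integers $U,V$, together with a moderate $j\ge0$. The two queries check that
$$p^{j+1}\nmid V,\qquad p^{N+dj}\mid V^df(U/V).$$
These imply $\operatorname{ord}f(U/V)\ge N$. It remains to show that each root $\alpha\in\mathbb Q_p$ can be approximated to any moderate precision by a short number of rational operations. We then carry numerators and denominators separately and take $j=\operatorname{ord}V$.

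Write $f(\alpha+u)=\sum b_iu^i$. Let $k(R)$ be the largest index maximizing $|b_i|R^i$. Since $b_0=0$, we have $k(R)\ge1$. Each nonzero $b_i$ has moderate $|\operatorname{ord}b_i|$, by Corollary 2.3(b).

We have $b_l\alpha^l=\sum_ic_i\alpha^{a_i}\binom{a_i}{l}$. The integer matrix $\bigl(\binom{a_i}{l}\bigr)_{1\le i\le t,\,0\le l<t}$ has nonzero determinant dividing the Vandermonde determinant of the $a_i$. So its valuation is less than some short $m$, and
$$\max_{l<t}|b_l\alpha^l|>p^{-m}\max_i|c_i\alpha^{a_i}|\ge p^{-m}\max_l|b_l\alpha^l|.$$
Therefore $k(R)<t$ for $R=p^{-m}|\alpha|$. A rational $a$ with $|a-\alpha|\le R$ has a short description.

Now suppose we have computed $a$ with $|a-\alpha|\le R$, where $R$ is a power of $p$ with moderate exponent and $k:=k(R)<t$. Put $g=f^{[k-1]}$, a sparse polynomial of short size, and put $R'=|k|R/p$. Adding a short number of digits to $a$ achieves $|a-\alpha|\le R'$.

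Exactly as in Step 3 above, $g$ maps the disc of radius $R'$ about $\alpha$ in $\mathbb Q_p$ onto a disc about $b_{k-1}$, multiplying distances by $|kb_k|$. After rescaling, this map has the form $u+p\,\mathbb Z_p[u]$. So for any $\xi$ in the image, Newton iteration for $g=\xi$ converges quadratically from $a$.

If $b_{k-1}=0$, take $\xi=0$. The iteration converges to $\alpha$, and we are done. Otherwise put
$$R''=\min\bigl(R',\,|b_{k-1}/b_k|/p\bigr).$$
Then $|b_{k-1}|\le p\,|k|^{-2}\,|kb_k|R''$. So there is $\xi=cp^\nu$, with $c$ and $\nu$ of short bit length, such that $|\xi-b_{k-1}|\le|kb_k|R''$. A short number of Newton steps gives a new $a$ with $|a-\alpha|\le R''$.

At radius $R''$, the term of index $k-1$ exceeds every term of larger index. Hence $k(R'')<k$. Since $b_0=0$, the process ends after fewer than $t$ rounds. ∎

**(Assertion (4): trinomials and Wieferich primes).** Let $f=x^d-2dx+4(d-1)$. Its coefficients are units, so every root in $\mathbb Q_p$ is a unit. We have $d\equiv2$ modulo both $p$ and $p-1$. So $f$ agrees with $(x-2)^2$ on $\mathbb F_p^*$, and every root lies in $2+p\mathbb Z_p$.

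By Hensel's Lemma, there is $x_0\in2+p\mathbb Z_p$ with $x_0^{d-1}=2$. Then $f'(x_0)=0$ and $f(x_0)=2(d-1)(2-x_0)$. For $u\in p\mathbb Z_p$ we have
$$f(x_0+u)=f(x_0)+u^2h(u),\qquad h(u)\equiv1\pmod p.$$
The map $u\mapsto u\sqrt{h(u)}$ permutes $p\mathbb Z_p$. So $f$ has a root exactly when $-f(x_0)$ is a square.

Write $\sim$ for equality up to a factor in $1+p\mathbb Z_p$; all such factors are squares. Then
$$-f(x_0)\sim2(x_0-2)\sim2\bigl(x_0^{d-1}-2^{d-1}\bigr)=4\bigl(1-2^{p(p-1)}\bigr)\sim4p\bigl(1-2^{p-1}\bigr).$$
The last number is $(2p)^2$ times $(1-2^{p-1})/p$. ∎

## Appendix: Classes and Quoted Results

The class $\mathbf{PP}$ consists of the problems decided by the majority of the paths of a nondeterministic polynomial-time machine. The counting hierarchy is
$$\mathbf{CH}=\mathbf P\cup\mathbf{PP}\cup\mathbf{PP}^{\mathbf{PP}}\cup\cdots.$$
It is closed under existential and universal quantification over tags.

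**Lemma A.1** [VV86]. *Let $S\subseteq\mathbb F_2^t$ be nonempty. Choose $k\in\{2,\ldots,t+1\}$ uniformly, and then a uniformly random affine map $\mathbb F_2^t\to\mathbb F_2^k$. With probability at least $1/(8t)$, its zero set meets $S$ in exactly one point.* ∎

The next result is due to Dwork and Robba [DR79], Schmidt [Sch90], and Dwork and van der Poorten [DP92]. We state a slightly weakened, monic form of the version in [BB11, Sec. 4].

**Theorem A.2.** *Let $P\in\mathbb C_p[\sigma,T]$ be monic of degree $d$ in $T$. Suppose its discriminant with respect to $T$ is a nonzero polynomial with no root in $0<|\sigma|<\rho$. Then every $\alpha\in\mathbb C_p[[\sigma]]$ with $P(\sigma,\alpha)=0$ converges for $|\sigma|<\rho/(pd)$.* ∎
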